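# Decomposability and norm convergence in finite von Neumann algebras: the complete implication diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema, Noles and Zanin proved a chain of five implications between spectral properties of an element of a finite von Neumann algebra. They showed that the last is strict and asked about the other four. We prove that exactly one reverses: $T$ is strongly decomposable if and only if $Q$ is quasinilpotent in every Schur form $T=N+Q$ given by a continuous spectral ordering. The other three are strict in every finite von Neumann algebra with a faithful normal tracial state, unless it is a finite direct sum of algebras of type $\mathrm I_n$. We also answer their other two questions, and we construct a decomposable operator that has no Schur form with $Q$ quasinilpotent.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For $T\in\mathcal M$, let $\nu_T$ be its Brown measure, and let $P(B)=P(T,B)$ be its Haagerup–Schultz projection for a Borel set $B\subseteq\mathbb C$. For a projection $p$, we write $T_p$ for $pTp$ regarded as an element of $p\mathcal Mp$. Its spectrum is empty if $p=0$.

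A *continuous spectral ordering* is a continuous map $\psi:[0,1]\to\mathbb C$ whose range contains $\operatorname{supp}\nu_T$. It determines a *Schur form* $T=N+Q$, with $N$ normal and $\nu_Q=\delta_0$ [DSZ]. We say that $T$ has the *norm convergence property* (NCP) if $|T^n|^{1/n}$ converges in norm. Consider the following conditions.

* **(a)** $T$ is *Borel decomposable*: $\sigma(T_p)=\operatorname{supp}\nu_{T_p}$ whenever $A\subseteq B$ are Borel sets and $p=P(B)-P(A)\ne0$.
* **(b)** $T$ is *strongly decomposable*: it is decomposable, and so is its restriction to the local spectral subspace of each closed set.
* **(c)** $Q$ is quasinilpotent for every continuous spectral ordering.
* **(c₀)** $Q$ is quasinilpotent for some continuous spectral ordering.
* **(d)** $T$ is *decomposable*: for each open cover $\{U,V\}$ of $\mathbb C$, the Hilbert space is the sum of two closed invariant subspaces on which $T$ has spectrum in $U$ and in $V$, respectively.
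* **(e)** $T$ has the *shifted NCP*: $T-\lambda$ has the NCP for all $\lambda\in\mathbb C$.
* **(e\*)** $T^*$ has the shifted NCP.
* **(f)** $\sigma(T)=\operatorname{supp}\nu_T$.

### Previous results

The main theorem of Dykema, Noles and Zanin [DNZ, Theorem 4.3] is

$$\text{(a)}\Rightarrow\text{(b)}\Rightarrow\text{(c)}\Rightarrow\text{(d)}\Rightarrow\text{(e)}\Rightarrow\text{(f)}.$$

They also proved that (f) does not imply (e), that (c₀) implies (f), and that (a)–(f) are equivalent when $\operatorname{supp}\nu_T$ is totally disconnected. Their Questions 4.5 are as follows.

1. Do any other implications hold among (a)–(e)? In particular, are (a), (b) and (d) distinct?
2. Does (e) imply (e\*)?
3. Which of (a)–(f) follow from (c₀)?

Later work treats particular classes of operators. Dykema and Krishnaswamy-Usha [DK] characterized spectral operators using angles between Haagerup–Schultz projections. Nayak and Shekhawat proved the NCP for spectral operators and for Riesz operators [NS1, NS2]. Karri [K] proved that every element of a separably acting algebra of type $\mathrm I_n$ is decomposable.

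Outside the tracial setting, decomposable operators that are not strongly decomposable were constructed by Albrecht [A] and, on Hilbert space, by Eschmeier [E]. To my knowledge the three questions above have remained open.

### New results

**Theorem A.** *For every $T\in\mathcal M$, conditions (b) and (c) are equivalent.*

Conditions (d) and (f) pass to adjoints. Combining Theorem A with [DNZ], we therefore have

$$\begin{gathered}\text{(a)}\Rightarrow\text{(b)}\Leftrightarrow\text{(c)}\Rightarrow\text{(d)}\Rightarrow\text{(e)}\Rightarrow\text{(f)},\\ \text{(d)}\Rightarrow(\mathrm e^*)\Rightarrow\text{(f)},\qquad \text{(c)}\Rightarrow(\mathrm c_0)\Rightarrow\text{(f)}.\end{gathered}\tag{D}$$

Say that $\mathcal M$ has *bounded type* if it is a finite direct sum of algebras of type $\mathrm I_n$ with $n<\infty$.

**Theorem B.** *If $\mathcal M$ has bounded type, every $T\in\mathcal M$ satisfies all eight conditions. Otherwise, and in particular if $\mathcal M$ is a $\mathrm{II}_1$ factor, $\mathcal M$ contains operators of each of the following kinds.*

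1. *$T$ has the shifted NCP, but $T^*$ does not have the NCP.*
2. *$T$ satisfies (c₀), but neither (e) nor (e\*).*
3. *$T$ is strongly decomposable, but not Borel decomposable.*
4. *$T$ is decomposable, but does not satisfy (c₀).*

*In such an algebra, one of the eight conditions implies another only when this follows from (D).*

This answers all three questions. Each of the four examples is a direct sum of matrices. On the direct sum of the corresponding finite-dimensional spaces, it is a compact perturbation of a normal operator.

We also show that the hypothesis of totally disconnected support in [DNZ, Theorem 4.6] is optimal.

**Theorem C.** *If a compact set $K\subseteq\mathbb C$ is not totally disconnected, then the hyperfinite $\mathrm{II}_1$ factor contains an operator $T$ with $\sigma(T)=\operatorname{supp}\nu_T=K$ that fails (e).*

## 2. Results used

We write $\Delta(\lambda,r)$ for an open disc and $\chi_B(N)$ for a spectral projection of a normal operator. Numbering in [DNZ] follows the arXiv version.

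**(F1)** ([HS]; [DNZ, §2.1 and Theorem 2.2.4].) $P(B)$ is the unique $T$-invariant projection $p$ of trace $\nu_T(B)$ such that $\nu_{T_p}$ is concentrated on $B$ and $\nu_{T_{1-p}}$ on $\mathbb C\setminus B$. It increases with $B$ and depends only on $B$ modulo $\nu_T$-null sets. If $A\subseteq B$, the Brown measure of $T_{P(B)-P(A)}$ is concentrated on $B\setminus A$. Also,

$$P(T-\lambda,B)=P(T,B+\lambda),\qquad P(T^*,B)=1-P(T,\{z:\bar z\notin B\}).$$

**(F2)** [HS, Theorem 8.1]. The sequence $|T^n|^{1/n}$ converges strongly to an operator $A$ with $\chi_{[0,s]}(A)=P(\{|z|\le s\})$ for all $s\ge0$.

**(F3)** [DNZ, Lemma 2.2.3 and Proposition 2.1.2]. If $p\in\mathcal M$ is $T$-invariant, then $\sigma(T)=\sigma(T_p)\cup\sigma(T_{1-p})$. Every connected component of $\sigma(T)$ meets $\operatorname{supp}\nu_T$.

**(F4)** ([DSZ]; [DNZ, Theorem 2.2.2].) In the Schur form given by $\psi$, we have $\nu_N=\nu_T$ and $\chi_{\psi([0,t])}(N)=P(\psi([0,t]))$ for all $t$.

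**(F5)** [DNZ, Propositions 3.1 and 3.3]. $T$ is decomposable if and only if

$$\sigma(T_{P(B)})\subseteq\overline B\quad\text{and}\quad\sigma(T_{1-P(B)})\subseteq\overline{\mathbb C\setminus B}\tag{1}$$

for all Borel sets $B$. It is strongly decomposable if and only if

$$\sigma(T_{P(F)-P(F\setminus E)})\subseteq E\cap F\tag{2}$$

for all closed sets $E,F$.

**(F6)** [DNZ, Lemma 4.2, applied to each $T-\lambda$]. If (1) holds for every closed disc $B$, including those of radius zero, then $T$ has the shifted NCP.

We also need an elementary observation. Let $Q$ be quasinilpotent, and let $r\neq0$ be a difference of two nested $Q$-invariant projections. The Neumann series gives $(Q_r-w)^{-1}=r(Q-w)^{-1}r$ for $w\ne0$. Hence, for $|w|\ge\rho>0$,

$$\|(Q_r-w)^{-1}\|\le c_Q(\rho):=\sup_{|z|\ge\rho}\|(Q-z)^{-1}\|<\infty.\tag{3}$$

## 3. Positive results

**Lemma 3.1.** *Let $\nu$ be a finite Borel measure on $\mathbb C$, let $K$ be compact, and suppose $\nu(\{z_0\})=0$. There is a continuous loop based at $z_0$ whose range is the union of $K$ and a $\nu$-null set.*

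*Proof.* Choose a continuous surjection $f$ from the Cantor set onto $K\cup\{z_0\}$ with $f(0)=f(1)=z_0$. We extend $f$ across each complementary interval $(u,v)$.

If $f(u)=f(v)$, extend it as a constant. Otherwise, consider the circular arcs from $f(u)$ to $f(v)$ that are shorter than a semicircle. There are uncountably many, and they are disjoint apart from their endpoints. So one of them is $\nu$-null once its endpoints are removed. Let $f$ traverse that arc on $[u,v]$.

The arc has diameter $|f(u)-f(v)|$, so uniform continuity on the Cantor set makes the extension continuous. We have added only countably many null sets to $K$. ∎

**Proof of Theorem A.** The implication (b)⇒(c) is in [DNZ]. Assume (c). We verify (2).

Replacing $F$ by $F\cap\operatorname{supp}\nu_T$, we may assume that $F$ is compact. Let $\lambda\notin E\cap F$, and choose $\rho>0$ such that

$$K:=F\cap\overline{\Delta(\lambda,\rho)}\subseteq F\setminus E.$$

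Apply Lemma 3.1, with $\nu=\nu_T$ and a common base point, to $K$, to $F$ and to $\operatorname{supp}\nu_T$. Concatenating the three loops gives a continuous spectral ordering $\psi$ for which the projections $p_t=P(\psi([0,t]))$ satisfy

$$p_{1/3}=P(K),\qquad p_{2/3}=P(F).$$

In the associated Schur form $T=N+Q$, the operator $Q$ is quasinilpotent by (c). It leaves every $p_t$ invariant.

Choose $1/3=t_0<\dots<t_l=2/3$ such that each $\psi([t_{i-1},t_i])$ has diameter less than $1/c_Q(\rho)$. By (F4), $r_i=p_{t_i}-p_{t_{i-1}}$ is the spectral projection of $N$ for $\psi([0,t_i])\setminus\psi([0,t_{i-1}])$. Up to a null set, this set lies in $F\setminus K$. Therefore

$$\sigma(N_{r_i})\subseteq\psi([t_{i-1},t_i])\cap\{z:|z-\lambda|\ge\rho\}.$$

If $r_i\ne0$, pick $z_i\in\sigma(N_{r_i})$ and write

$$T_{r_i}-\lambda=\big(Q_{r_i}-(\lambda-z_i)\big)+(N_{r_i}-z_i).$$

By (3), the first term has an inverse of norm at most $c_Q(\rho)$. The second term has norm less than $1/c_Q(\rho)$. So $T_{r_i}-\lambda$ is invertible.

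By (F3), $\lambda\notin\sigma(T_{P(F)-P(K)})$. Since $P(K)\le P(F\setminus E)\le P(F)$, another application of (F3) gives $\lambda\notin\sigma(T_{P(F)-P(F\setminus E)})$. ∎

The next observation strengthens the conclusion of Karri's theorem from (d) to (a).

**Proposition 3.2.** *If $\mathcal M$ has bounded type, every $T\in\mathcal M$ is Borel decomposable.*

*Proof.* Corners of $\mathcal M$ also have bounded type, so it suffices to prove (f). Treating the finitely many summands separately, we may assume $\mathcal M=L^\infty(\Omega;M_n)$. Then $\nu_T$ is the average of the normalized eigenvalue counting measures of the matrices $T(\omega)$.

Suppose $\operatorname{dist}(\lambda,\operatorname{supp}\nu_T)=\rho>0$. Then $|\det(T(\omega)-\lambda)|\ge\rho^n$ almost everywhere. Hence $\|(T(\omega)-\lambda)^{-1}\|\le\|T-\lambda\|^{n-1}\rho^{-n}$ almost everywhere, and $\lambda\notin\sigma(T)$. ∎

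Statements like the next one are familiar in local spectral theory, and we claim no novelty for it.

**Lemma 3.3.** *A decomposable $T\in\mathcal M$ with real spectrum is strongly decomposable.*

*Proof.* In (2) we may assume $E,F\subseteq\mathbb R$. Put $r=P(F)-P(F\setminus E)$. Apply (1) to the sets $F$ and $(F\setminus E)\cup(\mathbb C\setminus\mathbb R)$. Together with (F3), this gives

$$\sigma(T_r)\subseteq F\cap\big(E\cup\overline{\mathbb R\setminus F}\big).$$

Thus $\sigma(T_r)\setminus E$ lies in the boundary of $F$ relative to $\mathbb R$, and so contains no nondegenerate interval. Every component of $\sigma(T_r)$ is a point or an interval, and meets $E$ by (F1) and (F3). Since $E$ is closed, every component lies in $E$. ∎

## 4. Tools for the examples

### Block diagonal operators

For a matrix $T$, let $X_T(B)$ be the sum of its generalized eigenspaces for eigenvalues in $B$. Then $P(T,B)$ is the orthogonal projection onto $X_T(B)$.

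Let $T=\bigoplus_kT_k$ belong to a product of matrix algebras with a faithful normal tracial state. The measure $\nu_T$ is atomic, and its atoms are exactly the eigenvalues of the blocks. By uniqueness in (F1),

$$P(T,B)=\bigoplus_kP(T_k,B).$$

These projections, and the spectra and Brown measures of compressions, are preserved by unital trace-preserving embeddings. By (F4) and (F5), so are all eight conditions.

Suppose $\mathcal M$ does not have bounded type. Then $\mathbb C\oplus\prod_kM_{n_k}$ embeds unitally and normally in $\mathcal M$ for every sequence $(n_k)$. Indeed, $\mathcal M$ has either a type $\mathrm{II}_1$ summand or type $\mathrm I_n$ summands for arbitrarily large $n$. In either case we can choose mutually orthogonal systems of matrix units of sizes $n_k$, leaving a nonzero projection over.

It therefore suffices to construct block diagonal examples for Theorem B. We tacitly add a $1\times1$ zero block to each, which affects none of the arguments.

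For the next two lemmas, let $T=\bigoplus_kT_k$, and suppose there are uniformly bounded normal matrices $D_k$ with

$$\|T_k-D_k\|\to0.$$

**Definition.** Let $S$ and $D$ be matrices on the same space, with $D$ normal. A Borel set $B$ is *$\delta$-localized for $(S,D)$* if, for all Borel sets $\Omega$,

$$\begin{aligned}\|\chi_\Omega(D)P(S,B)\|&\le\delta&&\text{when }\operatorname{dist}(\Omega,B)>\delta,\\ \|\chi_\Omega(D)(1-P(S,B))\|&\le\delta&&\text{when }\operatorname{dist}(\Omega,\mathbb C\setminus B)>\delta.\end{aligned}$$

**Lemma 4.1.** *If $B$ is $\delta_k$-localized for $(T_k,D_k)$, with $\delta_k\to0$, then (1) holds for $T$ and $B$.*

*Proof.* Let $\lambda\notin\overline B$, choose $0<\rho<\operatorname{dist}(\lambda,B)$, and take $\Omega=\Delta(\lambda,\rho)$. For large $k$, every unit vector $x\in X_{T_k}(B)$ satisfies

$$\|(T_k-\lambda)x\|\ge\rho(1-\delta_k)-\|T_k-D_k\|\ge\rho/2.$$

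The restriction of $T_k-\lambda$ to $X_{T_k}(B)$ is invertible for every $k$, and the estimate shows that the inverses are uniformly bounded. This proves the first inclusion in (1).

For the second, take $\lambda\notin\overline{\mathbb C\setminus B}$ and apply the same argument to $(T_k-\lambda)^*$ on its invariant subspace $X_{T_k}(B)^\perp$. ∎

**Lemma 4.2.** *Let $K$ be compact and $\mu\notin K$. Suppose that, along a subsequence, there are unit vectors $e_k$ with*

$$D_ke_k=\mu e_k,\qquad\operatorname{dist}(e_k,X_{T_k}(K))\to0.$$

*Then $(T-\mu)^*$ does not have the NCP. If moreover $K\subseteq\{|z-\lambda|\le s\}$ with $s<|\mu-\lambda|$, then $T-\lambda$ does not have the NCP.*

*Proof.* For fixed $n$, continuity of the functional calculus gives $\big\||T_k^n|^{1/n}-|D_k|\big\|\to0$ as $k\to\infty$. So if $T$ has the NCP, with limit $A=\bigoplus A_k$, then $\|A_k-|D_k|\|\to0$. The same observation applies to translates of $T$ and to their adjoints.

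Suppose $(T-\mu)^*$ has the NCP, with limit $A$. Then $A_ke_k\to0$. For $0<t<\operatorname{dist}(\mu,K)$, however, (F1) and (F2) give

$$A\ge tP(T,\{|z-\mu|>t\})\ge tP(T,K).$$

Hence $\liminf\langle A_ke_k,e_k\rangle\ge t$, a contradiction.

Now suppose $T-\lambda$ has the NCP, with limit $A$. Then $\|A_ke_k\|\to|\mu-\lambda|$. But (F2) gives $\|AP(T,K)\|\le s$, so $\limsup\|A_ke_k\|\le s$, again a contradiction. ∎

### Jet spaces

For $U=\Delta(a,r)$, let $H^2(U)$ be the Hardy space with orthonormal basis $((z-a)/r)^j$, $j\ge0$. For $\alpha\in U$, let $I_\alpha^n$ be the subspace of functions vanishing to order at least $n$ at $\alpha$. These closed subspaces decrease to $\{0\}$ as $n\to\infty$. The *jet* of a function at $\alpha$ will mean its class modulo $I_\alpha^n$.

For distinct $\alpha,\beta\in U$, put

$$\mathcal K_n(U;\alpha,\beta)=(I_\alpha^n\cap I_\beta^n)^\perp,$$

and let $C_n$ be the compression of multiplication by $z$ to this space. Then $\|C_n-a\|\le r$.

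Orthogonal projection onto $\mathcal K_n$ preserves the jets at $\alpha$ and $\beta$. Taking jets identifies $C_n$ with multiplication by $z$ on

$$\mathbb C[z]/(z-\alpha)^n\oplus\mathbb C[z]/(z-\beta)^n.$$

In particular,

$$\sigma(C_n)=\{\alpha,\beta\},\qquad X_{C_n}(\{\alpha\})\subseteq I_\beta^n,\qquad X_{C_n}(\{\beta\})\subseteq I_\alpha^n.\tag{4}$$

## 5. The tree construction

We build almost normal matrices in which two generalized eigenspaces together nearly contain a third, although neither does so alone.

**Lemma 5.1.** *Let $R$ be nilpotent on a nonzero finite-dimensional Hilbert space $V$. Let $\alpha\ne\beta$ lie in the closed unit disc, and let $\delta>0$. There are a finite-dimensional Hilbert space $G$, an operator $C$ on $G$ with $\|C\|\le2$ and $\sigma(C)=\{\alpha,\beta\}$, and a linear map $Z:G\to V$, such that:*

1. *$\|ZC-RZ\|\le\delta$;*
2. *$Z$ has norm at most $\delta$ on each of $X_C(\{\alpha\})$ and $X_C(\{\beta\})$;*
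3. *every $x\in V$ equals $Zg$ for some $g$ with $\|g\|\le\delta\|x\|$.*

*Proof.* Let $U=\Delta(0,2)$, and define $\Phi:H^2(U)\otimes V\to V$ by $\Phi(f\otimes x)=f(R)x$. This map is bounded and has finite rank. It satisfies $\Phi M_z=R\Phi$, where $M_z$ is multiplication by $z$. Since $\Phi(1\otimes x)=x$, we also have $\Phi\Phi^*\ge1$.

Let $\theta_n$ be the larger of the norms of $\Phi$ on $I_\alpha^n\otimes V$ and on $I_\beta^n\otimes V$. The projections onto these subspaces tend strongly to zero and $\Phi$ has finite rank, so $\theta_n\to0$. Fix $n$ with $\theta_n\le\min(1/2,\delta^2/4)$, and put

$$G=\mathcal K_n(U;\alpha,\beta)\otimes V,\qquad C=C_n\otimes1,\qquad Z=(2/\delta)\Phi|_G.$$

Property 2 follows from (4). Let $P_G$ be the projection onto $G$, so that $\|\Phi(1-P_G)\|\le\theta_n$. Then

$$ZC-RZ=-(2/\delta)\,\Phi(1-P_G)M_z|_G$$

has norm at most $4\theta_n/\delta\le\delta$, which is property 1. Finally,

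$$ZZ^*\ge4\delta^{-2}(1-\theta_n^2)\ge\delta^{-2},$$

so property 3 holds with $g=Z^*(ZZ^*)^{-1}x$. ∎

An *$\varepsilon$-tree* is a finite rooted tree with the following structure. The root $o$ is not a leaf, and every internal vertex $v$ has two children $v',v''$. The vertices carry labels $d_v\in\mathbb C$ satisfying

$$d_{v'}\ne d_{v''},\qquad|d_{v'}-d_v|\le\varepsilon,\qquad|d_{v''}-d_v|\le\varepsilon.$$

Labels may otherwise coincide. Call a Borel set $B$ *admissible* if $d_{v'},d_{v''}\in B$ always implies $d_v\in B$.

**Proposition 5.2.** *Given an $\varepsilon$-tree with $\varepsilon\le1/2$, there are a matrix $T$, a normal matrix $D$ and a unit vector $e$ such that:*

1. *$\|T-D\|\le3\varepsilon$, all eigenvalues of $T$ and $D$ are labels, and $De=d_oe$;*
2. *$\operatorname{dist}\big(e,X_T(\{d_v:v\text{ a leaf}\})\big)\le\varepsilon$;*
3. *every admissible set is $2\varepsilon$-localized for $(T,D)$.*

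*Proof.* Let $\kappa$ be the number of internal vertices. Start with the space $X_o=\mathbb Ce$, with $Te=d_oe$, and with the vector $y=e$. We process the internal vertices one at a time, parents before children, maintaining two properties:

* The current space is the algebraic direct sum of the subspaces $X_u$ defined so far. Each $X_u$ is invariant, and $T-d_u$ is nilpotent on it.
* The vector $y$ lies in the sum of those $X_u$ for which $u$ has not been processed.

To process $v$, let $y_v$ be the component of $y$ in $X_v$. Apply Lemma 5.1 with

$$V=X_v,\quad R=R_v=\frac{(T-d_v)|_{X_v}}{\varepsilon},\quad\alpha=\frac{d_{v'}-d_v}{\varepsilon},\quad\beta=\frac{d_{v''}-d_v}{\varepsilon},\quad\delta=\frac{\varepsilon}{\kappa(1+\|y_v\|)}.$$

This gives $G_v$, $C_v$ and $Z_v$. Let $G_v'$ and $G_v''$ be the generalized eigenspaces of $C_v$ for $\alpha$ and $\beta$. Adjoin $G_v$ to the current space as an orthogonal summand, and extend $T$ by

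$$Tg=d_vg+\varepsilon C_vg+\varepsilon(Z_vC_v-R_vZ_v)g,\qquad g\in G_v.$$

A direct calculation gives $T(1+Z_v)g=(1+Z_v)(d_v+\varepsilon C_v)g$. Define

$$X_{v'}=(1+Z_v)G_v',\qquad X_{v''}=(1+Z_v)G_v''.$$

The first property is preserved, and

$$X_v+X_{v'}+X_{v''}=X_v\oplus G_v.\tag{5}$$

Choose $g\in G_v$ with $Z_vg=y_v$ and $\|g\|\le\varepsilon/\kappa$, and replace $y$ by $y+g$. Since $y_v+g=(1+Z_v)g\in X_{v'}+X_{v''}$, the second property is preserved too.

At the end, the space is $H=\mathbb Ce\oplus\bigoplus_vG_v$. The vector $y$ lies in the sum of the leaf subspaces, and $\|y-e\|\le\varepsilon$. This proves assertion 2.

Let $D$ act as $d_o$ on $\mathbb Ce$ and as $d_v$ on $G_v$. Then $T-D$ is the sum of $\bigoplus_v\varepsilon C_v$ and $\kappa$ terms of norm at most $\varepsilon^2/\kappa$. This proves assertion 1.

For assertion 3, let $B$ be admissible. Let $L_v$ be $G_v$, $G_v'$, $G_v''$ or $\{0\}$, according as $B$ contains both of $d_{v'},d_{v''}$, only the first, only the second, or neither. Let $L$ be the orthogonal sum of the $L_v$, together with $\mathbb Ce$ if $d_o\in B$.

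Define $\Theta:L\to H$ to be $Z_v$ on $L_v$ when exactly one child of $v$ has its label in $B$, and zero on all other summands. By Lemma 5.1(2), $\|\Theta\|\le\varepsilon$. We claim that

$$X_T(B)=(1+\Theta)L.\tag{6}$$

We have $X_T(B)=\sum_{d_u\in B}X_u$. If exactly one child of $v$ has its label in $B$, then $(1+\Theta)L_v$ is that child's subspace. If both do, then $d_v\in B$ by admissibility, and $G_v\subseteq X_T(B)$ by (5). Hence $(1+\Theta)L\subseteq X_T(B)$. Equality follows because $1+\Theta$ is injective and $\dim L=\sum_{d_u\in B}\dim X_u$.

Write $P=P(T,B)$, and let $P_L$ be the projection onto $L$. By (6),

$$\|(1-P)P_L\|\le\varepsilon,\qquad\|(1-P_L)P\|\le\frac{\varepsilon}{1-\varepsilon}\le2\varepsilon.$$

By the definition of $L$, we have $\chi_\Omega(D)\le1-P_L$ when $\operatorname{dist}(\Omega,B)>2\varepsilon$, and $\chi_\Omega(D)\le P_L$ when $\operatorname{dist}(\Omega,\mathbb C\setminus B)>2\varepsilon$. Assertion 3 follows. ∎

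### Example 1: the shifted NCP does not pass to adjoints

For $k\ge2$, let $\varepsilon=1/k$ and take the complete binary tree of depth $k^2$. Label the root $0$. If $d_v=|d_v|u$ with $|u|=1$, label its children

$$d_v+i\varepsilon u\quad\text{and}\quad d_v-i\varepsilon u.$$

This tangential step is the familiar exit strategy in the game studied by Kohn and Serfaty [KS].

Each step increases the squared modulus by $\varepsilon^2$, so the leaf labels lie on the unit circle. Each internal label is the midpoint of its children's labels, so every convex Borel set is admissible.

Let $(T_k,D_k,e_k)$ be given by Proposition 5.2, and put $T=\bigoplus T_k$. By Lemma 4.1, (1) holds for every closed disc. By (F6), $T$ has the shifted NCP. By Lemma 4.2, with $\mu=0$ and $K$ the unit circle, $T^*$ does not have the NCP.

### Example 2: one good ordering is not enough

For $k\ge2$, let $\varepsilon=1/k$ and take the complete binary tree of depth $k$. Label the root $0$, and label the children of $v$ by $d_v+\varepsilon/2$ and $d_v+\varepsilon$. All labels lie in $[0,1]$, and the leaf labels lie in $[1/2,1]$.

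Form $T=\bigoplus T_k$ using Proposition 5.2. By Lemma 4.2, neither $T^*$ nor $T-1$ has the NCP. So (e) and (e\*) both fail.

Let $T=N+Q$ be the Schur form for $\psi(t)=t$. We show that $Q$ is quasinilpotent. Fix $k$ and put

$$\delta=2\varepsilon,\qquad P_t=P(T_k,\{\operatorname{Re}z\le t\}),\qquad E_t=\chi_{(-\infty,t]}(D_k).$$

The half-planes $\{\operatorname{Re}z\le t\}$ are admissible, hence $\delta$-localized. So for unit vectors $x$,

$$\|P_tx\|\le\|E_{t+2\delta}x\|+\delta,\qquad\|E_{t-2\delta}x\|\le\|P_tx\|+\delta.$$

All these norms are at most $1$, and therefore

$$E_{t-2\delta}-2\delta\le P_t\le E_{t+2\delta}+2\delta.$$

We have $\int_0^1P_t\,dt=1-N_k$ by (F4), and $\int_0^1E_t\,dt=1-D_k$. Integrating the inequalities gives $\|N_k-D_k\|\le4\delta$. Hence $\|Q_k\|\le11/k$. Each $Q_k$ is nilpotent, so $Q=\bigoplus Q_k$ is quasinilpotent. Thus (c₀) holds.

### Proof of Theorem C

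Choose distinct points $x,y$ in one component of $K$. For $\varepsilon=1/k$, $k\ge2$, choose points $x=z_0,\dots,z_l=y$ in that component with steps at most $\varepsilon/3$. Choose also $z_j'\in K$ with $0<|z_j'-z_j|\le\varepsilon/3$.

In the complete binary tree of depth $l$, label the root $x$, and label the children of each vertex of depth $j-1$ by $z_j$ and $z_j'$. This is an $\varepsilon$-tree.

Let $T$ be the direct sum of the resulting matrices and of a sequence of $1\times1$ blocks whose entries are dense in $K$. Then $\operatorname{supp}\nu_T=K$. All eigenvalues of the blocks and of their normal approximants lie in $K$, so Lemma 4.1 applies with $B=K$ and gives $\sigma(T)=K$. Lemma 4.2, applied with $\mu=x$ and a small closed disc about $y$, shows that $T^*$ fails (e).

Now carry out this construction for the complex conjugate of $K$ and take the adjoint. The product of matrix algebras embeds unitally and normally in the hyperfinite $\mathrm{II}_1$ factor. ∎

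## 6. The chain construction

The remaining two examples use analytic continuation along a chain of small discs. The idea of using spaces of analytic functions to obstruct strong decomposability goes back to [A, E].

Let $\Sigma=[0,1]+i[0,1]$, and let $s_{\min}$ denote the smallest singular value of a matrix.

**Definition.** Let $b=(b_0,\dots,b_m)$ and $b'=(b_0',\dots,b_m')$ consist of $2m+2$ distinct points. An *$\varepsilon$-block for $(b,b')$* is a pair of matrices $(T,D)$, with $D$ normal and $\sigma(D)\subseteq\Sigma$, satisfying the following.

* **(B1)** $\|T-D\|\le3\varepsilon$, and every Borel set is $2\varepsilon$-localized for $(T,D)$.
* **(B2)** Every $b_j$ is an eigenvalue of $T$, and all other eigenvalues are among the $b_j'$.
* **(B3)** For $q_j=P(T,\{b_0,\dots,b_m\})-P(T,\{b_l:l\ne j\})$, we have $s_{\min}(T_{q_j}-b_i)<\varepsilon$ for all $i,j$.

**Proposition 6.1.** *Let $m\ge1$, and let $a_0,\dots,a_m\in\Sigma$ be distinct, with $|a_l-a_{l-1}|\le\varepsilon$. There is $\eta>0$ such that an $\varepsilon$-block for $(b,b')$ exists whenever, for each $j$, the points $b_j$ and $b_j'$ are distinct and lie in $\Delta(a_j,\eta)$.*

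*Proof.* **Step 1: an invariant subspace.** Put $U_l=\Delta(a_l,2\varepsilon)$ and

$$H=\bigoplus_{l=1}^m\mathcal K_n(U_l;a_{l-1},a_l),$$

where $n$ will be chosen in Step 2. Let $S$ be the direct sum of the compressed multiplication operators. Let $D$ act as $a_l$ on the $l$th summand. Then $\|S-D\|\le2\varepsilon$.

Let $Y$ consist of the tuples $(f_1,\dots,f_m)\in H$ such that $f_l$ and $f_{l+1}$ have the same jet at $a_l$ for $1\le l<m$. This subspace is $S$-invariant. Each $f\in Y$ has a well-defined jet at each of $a_0,\dots,a_m$, and these jets identify $S|_Y$ with multiplication by $z$ on $\bigoplus_{j=0}^m\mathbb C[z]/(z-a_j)^n$. In particular,

$$Y_j:=X_{S|_Y}(\{a_l:l\ne j\})$$

consists of the elements of $Y$ whose jet at $a_j$ is zero.

**Step 2: analytic continuation.** Define a functional on $Y$ by $\varphi_i(f)=f(a_i)$. Testing it on the projection of $(1,\dots,1)$ onto $H$, which lies in $Y$, gives $\|\varphi_i\|\ge m^{-1/2}$. We claim that, for all $i,j$,

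$$\|\varphi_i|_{Y_j}\|\to0\qquad(n\to\infty).\tag{7}$$

If not, then along a subsequence there are unit vectors $f^{(n)}\in Y_j$ with $|f^{(n)}(a_i)|\ge c>0$. Pass to a weak limit $(f_1,\dots,f_m)$ in $\bigoplus_lH^2(U_l)$. Taylor coefficients are weakly continuous. Hence $f_l$ and $f_{l+1}$ have the same Taylor series at $a_l$, and the Taylor series at $a_j$ is zero. The identity theorem, applied successively along the chain, shows that every $f_l$ vanishes. This contradicts the lower bound at $a_i$ and proves (7).

Let $u\in Y$ be the unit vector representing $\varphi_i/\|\varphi_i\|$. Then $(S|_Y-a_i)^*u=0$. Let $r_j$ be the projection onto $Y\ominus Y_j$, a subspace invariant under $(S|_Y)^*$. By (7), $\|u-r_ju\|\to0$. Therefore

$$\|(S_{r_j}-a_i)^*r_ju\|=\|(S|_Y-a_i)^*(r_ju-u)\|\to0,\qquad\|r_ju\|\to1.$$

Fix $n$ so large that

$$s_{\min}(S_{r_j}-a_i)<\varepsilon\quad\text{for all }i,j.\tag{8}$$

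**Step 3: splitting the eigenvalues.** Choose an orthonormal basis of $H$ that makes $S$ upper triangular and whose first $\dim Y$ vectors span $Y$. Let $\eta\le\varepsilon$ be small enough that the discs $\Delta(a_j,\eta)$ are disjoint.

Define $T$ by changing the diagonal of $S$. Replace each entry $a_j$ by $b_j$ in the first $\dim Y$ positions, and by $b_j'$ in the remaining positions. Then $\|T-S\|<\eta$ and $\|T-D\|\le3\varepsilon$. Moreover, (B2) holds, and

$$Y=X_T(\{b_0,\dots,b_m\}).$$

Riesz idempotents for fixed contours depend continuously on the matrix, and so do the orthogonal projections onto their ranges. Applying this to $T|_Y$ shows that $q_j\to r_j$ as $\eta\to0$, uniformly in the choice of $b,b'$. So (8) gives (B3) for small $\eta$.

Similarly, for small $\eta$, the projections

$$P_J=P(T,\{b_j,b_j':j\in J\}),\qquad P_J^0=P(S,\{a_j:j\in J\})$$

satisfy $\|P_J-P_J^0\|\le\varepsilon$ for every $J\subseteq\{0,\dots,m\}$.

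It remains to check localization for a Borel set $B$. Suppose $\operatorname{dist}(\Omega,B)>2\varepsilon$, and let $J=\{j:b_j\in B\text{ or }b_j'\in B\}$. If $a_l\in\Omega$, then $l-1,l\notin J$. Hence $\chi_\Omega(D)P_J^0=0$. Since $P(T,B)\le P_J$, we get $\|\chi_\Omega(D)P(T,B)\|\le\varepsilon$.

If instead $\operatorname{dist}(\Omega,\mathbb C\setminus B)>2\varepsilon$, let $J=\{j:b_j,b_j'\in B\}$. Now $a_l\in\Omega$ implies $l-1,l\in J$, so $\chi_\Omega(D)(1-P_J^0)=0$. Since $P_J\le P(T,B)$, we get $\|\chi_\Omega(D)(1-P(T,B))\|\le\varepsilon$. ∎

### Example 3: strongly decomposable but not Borel decomposable

For $k\ge2$, apply Proposition 6.1 with $\varepsilon=1/k$ and $a_j=j/k$, $0\le j\le k$. Take $b_j=a_j$, and let $b_j'$ be a sufficiently close irrational real number. Let $T$ be the direct sum of the resulting matrices $T_k$.

By (B1), Lemma 4.1 and (F5), $T$ is decomposable. Its spectrum is real, by (1) with $B=\mathbb R$. By Lemma 3.3, it is strongly decomposable.

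Put

$$p=P(T,\mathbb Q)-P(T,\mathbb Q\setminus\{1\}).$$

The Brown measure of $T_p$ is $\delta_1$. The $k$th block of $p$ is the projection in (B3) with $j=k$. Taking $i=0$ there, we see that the $k$th block of $T_p$ has smallest singular value less than $1/k$. Hence $0\in\sigma(T_p)$, and $T$ is not Borel decomposable.

### Example 4: decomposable, but with no good ordering

We need to show that every ordering of a fine grid has an initial segment with a long connected boundary.

**Lemma 6.2.** *Let $\Lambda$ be the vertex set of a finite triangulation of $\Sigma$, with any linear order. There are an initial segment $F\subseteq\Lambda$ and a compact connected set $\Gamma\subseteq\Sigma$ of diameter at least $1$, such that every point of $\Gamma$ lies in a triangle having vertices both in $F$ and outside $F$.*

*Proof.* Let $h:\Lambda\to\{1,\dots,|\Lambda|\}$ be the rank function, extended affinely over each triangle. The closed sets

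$$W_r=h^{-1}([r,r+1]),\qquad r=1,\dots,|\Lambda|-1,$$

cover $\Sigma$, and each is a finite union of convex sets. Their components therefore form a finite closed cover of $\Sigma$ in which no point belongs to three members. Lebesgue's covering theorem [HW, Chapter IV] says that some member of such a cover meets two opposite sides of the square. Let $\Gamma\subseteq W_r$ be such a component, and let $F$ consist of the first $r$ vertices.

If a triangle has all its vertices in $F$, it can meet $W_r$ only at the vertex of rank $r$. If it has no vertex in $F$, it can meet $W_r$ only at the vertex of rank $r+1$. So all but at most two points of $\Gamma$ lie in triangles of the required kind. The union of these triangles is closed and $\Gamma$ has no isolated points, so this union contains $\Gamma$. ∎

**Construction.** Fix $\varepsilon=1/k$ with $k\ge2$. Let $\mathcal C_\varepsilon$ be the set of tuples $(a_0,\dots,a_m)$ in $\Sigma$ such that

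$$|a_l-a_{l-1}|\le\varepsilon,\qquad|a_i-a_j|\ge\varepsilon/2\ \ (i\ne j),\qquad|a_0-a_m|\ge1.$$

The length $m$ is bounded, and for each $m$ these tuples form a compact set.

Consequently, a single number $\eta\le1/4$ works in Proposition 6.1 for all of $\mathcal C_\varepsilon$. To see this, let $\eta(a)$ be the number supplied for the tuple $a$. Cover $\mathcal C_\varepsilon$ by finitely many sup-norm balls with centres $a$ and radii $\eta(a)/2$, and take $\eta$ no larger than any of these radii.

Triangulate $\Sigma$ by triangles of diameter less than $\eta$, and let $\Lambda_\varepsilon$ be the vertex set. For every pair $(b,b')$ of tuples in $\Lambda_\varepsilon$ that admits an $\varepsilon$-block, choose one. This gives finitely many blocks for each $\varepsilon$.

Let $T$ be the direct sum of the chosen matrices over all $\varepsilon=1/k$. By (B1), Lemma 4.1 and (F5), $T$ is decomposable.

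**No Schur form has a quasinilpotent part.** Let $\psi$ be a continuous spectral ordering, with Schur form $T=N+Q$. Order the eigenvalues of $T$ by the times at which $\psi$ first visits them, and denote this order by $\prec$. Apply (F4) at the first visit to an eigenvalue $z$, and at times increasing to it. This gives

$$\chi_{\{z\}}(N)=P(T,\{w:w\preceq z\})-P(T,\{w:w\prec z\}).\tag{9}$$

Both projections on the right are $T$-invariant and commute with $N$, so they are $Q$-invariant.

Fix $\varepsilon=1/k$. Extend the order on the eigenvalues lying in $\Lambda_\varepsilon$ to a linear order on $\Lambda_\varepsilon$. Take $F$ and $\Gamma$ from Lemma 6.2.

Choose two points of $\Gamma$ at distance at least $1$, and enlarge this pair to a maximal subset of $\Gamma$ with mutual distances at least $\varepsilon/2$. The open discs of radius $\varepsilon/2$ about its points cover $\Gamma$. Since $\Gamma$ is connected, the graph joining points of the subset at distance less than $\varepsilon$ is connected. A simple path between the two original points is a tuple $(a_0,\dots,a_m)\in\mathcal C_\varepsilon$ lying in $\Gamma$.

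By Lemma 6.2, there are $b_j\in F$ and $b_j'\in\Lambda_\varepsilon\setminus F$ at distance less than $\eta$ from $a_j$. By the choice of $\eta$, one of the summands $\widehat T$ of $T$ comes from an $\varepsilon$-block for this pair $(b,b')$. Let $\widehat Q$ be the corresponding block of $Q$.

All the $b_l$ precede all the $b_l'$. Let $b_j$ be the last of the $b_l$ in the order. By (B2) and (9), the projection $q_j$ in (B3) is the corresponding block of $\chi_{\{b_j\}}(N)$. Hence

$$\widehat Q_{q_j}=\widehat T_{q_j}-b_j.$$

Since $|b_0-b_m|\ge1/2$, there is $i\in\{0,m\}$ such that $w=b_i-b_j$ satisfies $|w|\ge1/4$. By (B3),

$$s_{\min}(\widehat Q_{q_j}-w)<\varepsilon.$$

If $Q$ were quasinilpotent, (3) would give $c_Q(1/4)>1/\varepsilon=k$ for every $k$, which is impossible. Thus (c₀) fails.

The argument uses only the linear order on the eigenvalues and (9). It therefore applies equally to the measurable spectral orderings of Noles [N].

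## 7. Proof of Theorem B

The bounded-type case follows from Proposition 3.2 and (D). In every other case, Examples 1–4 embed in $\mathcal M$ as explained in Section 4. They exclude all implications that do not follow from (D):

* Example 3 satisfies every condition except (a). So no other condition implies (a).
* Example 4 shows that none of (d), (e), (e\*), (f) implies (c₀), (c) or (b).
* Example 1 and its adjoint show that (e) and (e\*) are incomparable. Hence neither implies (d), and (f) implies none of (d), (e), (e\*).
* Example 2 shows that (c₀) implies no other condition except (f). ∎

Theorem B concerns implications between individual conditions. We do not decide whether (e) and (e\*) together imply (d).
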